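\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,booktabs,fullpage}
\usepackage[authoryear]{natbib}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\DeclareMathOperator*{\E}{\mathbb{E}}
\newcommand{\Welf}{\mathrm{Welfare}}
\newcommand{\Rev}{\mathrm{Revenue}}
\newcommand{\Opt}{\textsc{Opt}}

\begin{document}
\title{The Exact Price of Anarchy of the Marshallian Match}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Marshallian Match is a descending-price mechanism for matching agents who have values for one another.
For nonnegative values, with half of each payment rebated, Bowers and Waggoner proved a Bayes-Nash price of anarchy of at least $1/8$ on graphs and $1/(2k^2)$ for groups of size up to $k$.
We find the exact value for every rebate and every $k$, with or without inspection costs.
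If a fraction $\alpha$ is rebated, it is $(1-e^{-c})/c$, where $c=k(k-\alpha)/(1-\alpha)$.
This proves their conjecture that no rebate is needed, and it rules out the $\Omega(1/k)$ bound they asked about.
We also find the exact value on bipartite graphs, where rebates can help: there their mechanism has price of anarchy $0.2614\ldots$.
Finally, when values may be negative, we show that ex ante stable equilibria can have vanishing welfare.
\end{abstract}

\section{Introduction}
A matching market must decide who is placed with whom, although the value of each match is privately known and split among the people in it.
Often those people must also pay to learn their own values.
A natural measure of a mechanism for this task is its \emph{price of anarchy} (PoA), the fraction of the optimal welfare that it secures in its worst equilibrium.

\paragraph{The Marshallian Match.}
In the Marshallian Match (MM) of \citet{ww}, a common price falls from infinity to zero.
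Agents bid on the groups they could join, and a group leaves the market once its total bid reaches the price.
\citet{bw} gave the first welfare guarantees, for a variant that returns half of the payment to the group.
On graphs they call it the $1/4$-rebate MM.
They asked whether their bound for groups of size $k$ can be raised to $\Omega(1/k)$, and which rebate is best.
They conjectured that the MM has constant PoA with no rebate, and suggested that a full rebate might do even better than theirs.

\subsection{Our results}
\paragraph{Nonnegative values.}
Let $\alpha\in[0,1]$ be the fraction of the price that is rebated, so that \citet{bw} study $\alpha=1/2$.

\begin{theorem*}
Let groups have size at most $k\ge2$, and put $c=k(k-\alpha)/(1-\alpha)$.
With nonnegative values:
\begin{enumerate}
\item The Bayes-Nash PoA of the MM is exactly $(1-e^{-c})/c$, and its pure Nash PoA is exactly $1/c$. Both are zero for $\alpha=1$.
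\item These values are unchanged if matches are announced as they occur.
\item The Bayes-Nash PoA is also unchanged by inspection costs, provided that agents can tell which of their groups are still available. With no such information it is zero.
\end{enumerate}
\end{theorem*}

So on general graphs and hypergraphs the best rebate is zero, and no rebate overcomes the quadratic loss in $k$.

\paragraph{Two-sided markets.}
The picture changes on bipartite graphs with known values and no announcements.
Theorem~\ref{thm:bip} gives the exact PoA there for every $\alpha<1$, and shows that the $1/4$-rebate MM beats the MM with no rebate.

\begin{center}
\begin{tabular}{lccc}
\toprule
 & Previous bound, $\alpha=\frac12$ & Exact, $\alpha=\frac12$ & Exact, $\alpha=0$\\
\midrule
Graphs & $1/8$ & $(1-e^{-6})/6\approx0.166$ & $(1-e^{-4})/4\approx0.245$\\
Groups of size $\le k$ & $1/(2k^2)$ & $(1-e^{k-2k^2})/(2k^2-k)$ & $(1-e^{-k^2})/k^2$\\
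Bipartite graphs & $1/8$ & $0.2614\ldots$ & $(1-e^{-4})/4\approx0.245$\\
\bottomrule
\end{tabular}
\end{center}

\paragraph{Proof ingredients.}
Our guarantees use a deviation in which an agent bids nothing until she is ready to pay for a whole group herself.
Nobody can exploit her bids in the meantime, so she does not need the protection of a rebate.

The matching examples take more work.
In a bad equilibrium, valuable groups are destroyed by cheap ones at a random price.
For the bound to be tight, even the members of the cheap groups must not know that price in advance.
We therefore split it among their types, as in secret sharing.

\paragraph{Possibly-negative values.}
\citet{bw} also prove a welfare guarantee for ex ante stable profiles when types are fixed and values may be negative.
They leave the Bayes-Nash case open.
We show that the guarantee fails there, for every rebate (Proposition~\ref{prop:general}).

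\subsection{Related work}
The closest work is \citet{bw}, whose model we use and whose bounds are, to our knowledge, the best previously known for the MM.
The idea of charging a missed match to the prices at which its members left is theirs.
\citet{bw2} study the same market as an algorithmic problem, without incentives.

Our guarantees are smoothness arguments (see \citealp{rst}).
The distribution from which we draw deviations in Section~\ref{sec:pos} is that of \citet{st}, who obtained $1-1/e$ for first-price auctions and $(1-e^{-n})/n$ for public projects with $n$ agents.
\citet{lb} prove bounds of a similar shape for greedy auctions.
For inspection we use the covered call method of \citet{kww}, which builds on \citet{weitzman}.

The price distribution in Section~\ref{sec:tight} is the one behind the tight examples for first-price auctions of \citet{syrgkanis} and \citet{ckst}.
The latter also use the minimax viewpoint that guides Section~\ref{sec:bip}.
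Lemma~\ref{lem:mono} adapts a standard monotonicity property of greedy bipartite matching, used for example by \citet{djk}.

\section{Preliminaries}
There are finitely many agents and a family of feasible groups, each of size at most $k$, where $k\ge2$.
A \emph{graph} is the case in which all groups have size two.
Agent $i$ has a value $v_{iS}$ for each feasible group $S\ni i$, and these values form her type.
Values and bids are nonnegative except in Section~\ref{sec:general}.
As in \citet{bw}, types are drawn from a commonly known joint distribution and may be correlated.

\subsection{The Marshallian Match}
A price $p$ falls continuously from $\infty$ to $0$, and we identify each moment with its price.
Every agent keeps a bid on each of her groups and may change it over time.
A group is \emph{available} if none of its members is matched.
It is \emph{eligible} if it is available and its bids sum to at least $p$.
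Eligible groups are \emph{cleared} one at a time, in a fixed priority order, until none remains.
Each member of a cleared group $S$ pays her bid and receives a rebate of $\alpha p/|S|$.\footnote{One could compute the rebate from the total bid instead. This can only raise rebates, and it preserves \eqref{eq:rev}, so our guarantees persist. Our examples persist too, since no deviator in them gains by pushing a total bid above the price.}
Bids are upper semicontinuous in time between the moments at which an agent learns something, so that the next clearing time exists.

\paragraph{Ties.}
Our guarantees hold for every priority order.
Our examples use the lexicographic order, in which the members of each group are listed in increasing order of their names.
The exact values are therefore those of the lexicographic rule, and also of the worst case over all orders.

\paragraph{Feedback.}
In the \emph{silent} MM of \citet{bw}, an agent learns nothing until she is matched.
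We also allow any \emph{feedback rule} that tells each agent some function of the groups cleared so far and their prices.
Feedback arrives once no eligible group remains.
If agents respond at the same price, clearing resumes.
Bids and inspections are never revealed.

\subsection{Notation, strategies, and welfare}
Under a strategy profile $b$, the utility $u_i(b)$ is $i$'s value for her group minus her net payment.
The profile is a \emph{Bayes-Nash equilibrium} if no agent can raise her expected utility by changing her strategy.
It is a \emph{pure Nash equilibrium} if, in addition, types and strategies are deterministic.
Expected welfare is $\Welf(b)=\E\sum_iu_i(b)+\Rev(b)$, where $\Rev(b)$ is the expected total net payment.
We write $\Welf(\Opt)$ for the expected value of the best family $M^*$ of disjoint groups, and assume it is finite.
The PoA is the infimum of $\Welf(b)/\Welf(\Opt)$ over instances and equilibria.

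Let $P_i(b)$ be the price at which $i$ is matched, or zero if she never is, and let $Q_S(b)=\max_{j\in S}P_j(b)$.
A group cleared at price $p$ pays at least $(1-\alpha)p$ net, so
\begin{equation}\label{eq:rev}
\Rev(b)\ge\frac{1-\alpha}{k}\,\E\sum_iP_i(b).
\end{equation}
Throughout, we write
\[
a=1-\frac\alpha k,\qquad c=\frac{ak^2}{1-\alpha},\qquad\lambda=\frac{1-e^{-c}}{c},
\]
with $\lambda=1/c=0$ when $\alpha=1$.
An agent who bids the whole price $p$ on a group of size $k$ pays $ap$ net, and she pays less on a smaller group.

\section{Results for Positive Valuations}\label{sec:pos}
We prove the guarantee first, then show that it is tight, and finally add inspection costs.

\subsection{The guarantee on graphs and hypergraphs}
Fix a profile $b$, the types, and all random choices.
The \emph{passive run} of agent $i$ is the outcome when she always bids zero and the others follow $b$.

\begin{lemma}\label{lem:passive}
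At prices above $P_i(b)$, the passive run of $i$ clears the same groups as $b$.
In particular, each $S\ni i$ is available in the passive run at all prices above $Q_S(b)$.
\end{lemma}
\begin{proof}
We induct over clearings.
While the two runs have cleared the same groups, the other agents have the same information and place the same bids.
So a group eligible in the passive run is eligible under $b$, and the converse holds for groups without $i$.
Above $P_i(b)$, the group chosen under $b$ does not contain $i$.
It is therefore also the first eligible group in the passive run.
\end{proof}

\paragraph{The deviation and smoothness lemma.}
For $x\in(0,1/a)$, define $b_i^x$ as follows.
On each group $S$, agent $i$ bids zero until the price falls to $xv_{iS}$, and bids $xv_{iS}$ from then on.

Call $x$ \emph{generic} if no positive number $xv_{iS}$ is a price at which the passive run clears a group.
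All but finitely many $x$ are generic.
For generic $x$, the run of $(b_{-i},b_i^x)$ agrees with the passive run until $i$ first raises her bid on an available group.
At that moment only groups on which she has just raised her bid are eligible.
So she \emph{claims} one of them, say $T$, at price $xv_{iT}$, and her utility is at least $(1-ax)v_{iT}$.
If she claims nothing, she pays nothing.
With Lemma~\ref{lem:passive}, this gives, for every $S\ni i$,
\begin{equation}\label{eq:claim}
u_i(b_{-i},b_i^x)\ge(1-ax)\,v_{iS}\,\mathbf 1\{xv_{iS}>Q_S(b)\}.
\end{equation}
Indeed, if $xv_{iS}>Q_S(b)$, then she claims some $T$ at a price of at least $xv_{iS}$, so $v_{iT}\ge v_{iS}$.

\begin{lemma}\label{lem:smooth}
Let $\alpha<1$, and draw $x$ with density $a/(c(1-ax))$ on $(0,(1-e^{-c})/a)$.
Then for every $S\ni i$,
\[
\E_x u_i(b_{-i},b_i^x)\ge\lambda v_{iS}-\frac ac\,Q_S(b).
\]
\end{lemma}
\begin{proof}
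The density integrates to one, and we may assume $v_{iS}>0$.
By \eqref{eq:claim}, the left side is at least $av_{iS}/c$ times the length of the interval from $Q_S(b)/v_{iS}$ to $(1-e^{-c})/a$.
\end{proof}

\begin{theorem}\label{thm:lower}
Under any feedback rule, the Bayes-Nash PoA is at least $\lambda$ and the pure Nash PoA is at least $1/c$.
\end{theorem}
\begin{proof}
Assume $\alpha<1$, and let $b$ be an equilibrium.
The deviation in Lemma~\ref{lem:smooth} depends only on $i$'s own type, and its utility is nonnegative.
Also $\sum_{S\in M^*}|S|\,Q_S(b)\le k\sum_iP_i(b)$.
Hence
\[
\E\sum_iu_i(b)\ge\E\sum_{S\in M^*}\sum_{i\in S}\Big(\lambda v_{iS}-\frac ac\,Q_S(b)\Big)\ge\lambda\Welf(\Opt)-\frac{ak}{c}\E\sum_iP_i(b).
\]
Since $ak/c=(1-\alpha)/k$, the amount subtracted is at most $\Rev(b)$ by \eqref{eq:rev}.
This proves the first claim.

In a pure equilibrium, \eqref{eq:claim} gives $u_i(b)\ge0$.
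It also gives $u_i(b)\ge v_{iS}-aQ_S(b)$: when the right side is positive, let a generic $x$ decrease to $Q_S(b)/v_{iS}$.
Summing as before, $\Welf(\Opt)\le\sum_iu_i(b)+c\Rev(b)\le c\Welf(b)$.
\end{proof}

\subsection{Tight equilibria}\label{sec:tight}
\paragraph{Intuition.}
A cheap group can destroy $k$ valuable groups by taking one member from each.
None of the $k^2$ agents affected finds it worthwhile to outbid it alone.
A member of the cheap group could refuse to join, but then a teammate takes her place, and her valuable group is lost anyway.

\paragraph{The market.}
The agents are divided into \emph{teams} of size $k$.
Each team is a feasible group, and each member has value $1$ for it.
Teams receive consecutive blocks of names.
The first member of a team is its \emph{captain} and the second is its \emph{deputy}.

Certain sets of $k$ teams are called \emph{lines}, and each line $\ell$ has a price $q_\ell\in(0,1/a]$.
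A line gives rise to $k+1$ further groups.
Its \emph{blocking group} consists of its $k$ captains.
For each team on the line, there is a \emph{backup group} in which that team's captain is replaced by its deputy.

Nature has each team \emph{select} some of the lines through it.
If a team selects $\ell$, then its captain has value $(1-\alpha)q_\ell/k$ for the blocking group of $\ell$.
Its deputy has the same value for her own backup group of $\ell$.
All other values are zero.
A line is \emph{live} if all of its teams select it.

In the profile $b$, if a team selects $\ell$, its captain and deputy bid $q_\ell/k$ on each group of $\ell$ that they belong to.
They do so only at the moment when the price is $q_\ell$.
All other bids are zero.
These strategies depend only on types if $\alpha<1$, or if the selections are deterministic.
We assume one of these holds.

\begin{lemma}\label{lem:teams}
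Suppose a random price $q\ge0$ has the following properties.
\begin{enumerate}
\item If $q>0$, the live lines partition the teams and all have price $q$. If $q=0$, no line is live.
\item The selection of any single team is independent of $q$.
\item For all $p\ge0$, we have $(1-ap)\Pr[q\le p]\le\Pr[q=0]$.
\end{enumerate}
Then $b$ is an equilibrium under every feedback rule, and
\[
\frac{\Welf(b)}{\Welf(\Opt)}\le\Pr[q=0]+\frac{1-\alpha}{k^2}\E q.
\]
\end{lemma}
\begin{proof}
(The outcome.)
At a positive price, only the groups of live lines become eligible.
A blocking group precedes its backups in the lexicographic order and intersects all of them.
So if $q>0$, the blocking groups of the live lines clear at price $q$.
This matches every captain and leaves no group available.
Each captain gets value $(1-\alpha)q/k$ and utility zero.

If $q=0$, the price reaches zero, and the lexicographic order clears the teams one after another.
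Thus every agent has expected utility $\Pr[q=0]$, whatever her type.
The welfare per team is $k\Pr[q=0]+(1-\alpha)\E q/k$, while the optimum per team is at least $k$.

(Deviations.)
Let $i$ deviate, and fix her type and her random choices.
Call her match \emph{aided} if another member of the group has a positive bid on it.
In an aided match at price $p$, the group belongs to a line of price $p$, and $i$ must bid at least $p/k$.
Her utility is then at most $(1-\alpha)p/k-p/k+\alpha p/k=0$.
In an unaided match she must bid at least $p$.
Her utility is then at most $1-ap$, and it is at most zero if her value for the group is zero.

Suppose $q>0$ and $i$ is still unmatched after the first round of clearing at price $q$.
If she is not a captain, then all captains have been matched.
If she is a captain, then her deputy's backup group has cleared, so her deputy and all other captains have been matched.
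In both cases every group for which she has positive value is gone, and her utility is at most zero.

So positive utility requires an unaided match no later than that round.
Until then, nothing clears without her.
Let $p^*$ be the first price at which, having seen no clearing, she would bid at least the price on some group.
The unaided match must occur at $p^*$, which requires $q\le p^*$.
By property 2, $p^*$ is independent of $q$.
Her expected utility is therefore at most $(1-ap^*)^+\Pr[q\le p^*]\le\Pr[q=0]$.
\end{proof}

\begin{theorem}\label{thm:exact}
For every $k\ge2$, every $\alpha\in[0,1]$, and every feedback rule, the Bayes-Nash PoA equals $\lambda$ and the pure Nash PoA equals $1/c$.
\end{theorem}
\begin{proof}
Theorem~\ref{thm:lower} gives one direction.
For the pure case, take $k$ teams on one line, which is always live and has price $q=1/a$.
Lemma~\ref{lem:teams} gives a ratio of at most $(1-\alpha)/(ak^2)=1/c$.
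This also settles $\alpha=1$.

Now let $\alpha<1$, put $\beta=e^{-c}$, and fix an integer $L\ge1$.
Define prices $p_d$ and a random level $s\in\{1,\dots,L+1\}$ by
\[
ap_d=1-\beta^{(L+1-d)/L},\qquad\Pr[s\ge d]=\beta^{(d-1)/L}\qquad(1\le d\le L+1).
\]
Let $q=p_s$.
Then $(1-ap_d)\Pr[q\le p_d]=\beta=\Pr[q=0]$ for every $d$, which implies property 3.

Index the teams by the points $\tau\in\{1,\dots,k\}^{2L}$.
The lines are the axis-parallel lines of this grid, and those in directions $2d-1$ and $2d$ have price $p_d$.
Draw uniform bits $\xi_1,\dots,\xi_L$, independently of each other and of $s$.
For each $d\le L$, team $\tau$ selects its line in direction $2d-\eta_d(\tau)$, where
\[
\eta_d(\tau)=\xi_d+\mathbf 1\{d\ne s\text{ and }\tau_{2d-1}=\tau_{2d}\}\pmod 2.
\]
Given $s$, the bits $\eta_d(\tau)$ of any one team are independent and uniform.
This is property 2.

At level $d=s$ all teams choose the same direction, so the live lines of that level partition the teams.
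At a level $d\ne s$, every line contains a point with $\tau_{2d-1}=\tau_{2d}$ and a point with $\tau_{2d-1}\ne\tau_{2d}$.
These two teams choose different directions, so the line is not live.
This is property 1.

Finally, as $L\to\infty$,
\[
a\E q=\sum_{d=1}^L\big(\beta^{(d-1)/L}-\beta^{d/L}\big)ap_d=1-\beta-L\beta(1-\beta^{1/L})\longrightarrow1-\beta-c\beta.
\]
Since $(1-\alpha)/k^2=a/c$, the bound of Lemma~\ref{lem:teams} tends to $\beta+(1-\beta-c\beta)/c=\lambda$.
\end{proof}

\subsection{Inspection}
Now $i$'s type gives, for each $S\ni i$, a cost $r_{iS}\ge0$ and a distribution of $v_{iS}\ge0$ with finite mean at least $r_{iS}$.
Given the types, the values are independent.
She may pay $r_{iS}$ at any moment to learn $v_{iS}$ instantly.
If she is matched to $S$ without having inspected it, she must inspect it then.
Utilities and welfare are net of these costs, and $\Opt$ is the best adaptive procedure that knows the types.
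On graphs, this is the model of \citet{bw}.

\paragraph{Covered call values.}
For $r_{iS}>0$, define $\sigma_{iS}\ge0$ by $\E(v_{iS}-\sigma_{iS})^+=r_{iS}$.
For $r_{iS}=0$, put $\sigma_{iS}=\infty$ and regard the value as inspected from the start.
Let $\kappa_{iS}=\min\{\sigma_{iS},v_{iS}\}$.
Let $I_{iS}$ and $A_{iS}$ indicate that $i$ inspects $S$ and that she is matched to $S$.

\begin{lemma}[\citealp{kww}]\label{lem:kww}
In any procedure, $\E[A_{iS}v_{iS}-I_{iS}r_{iS}]\le\E[A_{iS}\kappa_{iS}]$.
Equality holds if, almost surely, $A_{iS}=1$ whenever $I_{iS}=1$ and $v_{iS}>\sigma_{iS}$.
\end{lemma}
\begin{proof}
Given the types, the decision to inspect is independent of $v_{iS}$.
So $\E I_{iS}r_{iS}=\E I_{iS}(v_{iS}-\sigma_{iS})^+\ge\E A_{iS}(v_{iS}-\sigma_{iS})^+$, with equality in the stated case.
\end{proof}

\begin{theorem}\label{thm:inspect}
Suppose the feedback rule tells each agent which of her groups are still available.
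Then the Bayes-Nash PoA with inspection costs equals $\lambda$.
\end{theorem}
\begin{proof}
Known values are a special case, so Theorem~\ref{thm:exact} shows that the PoA is at most $\lambda$.
For the converse, fix all values in advance, including those never inspected.
In her passive run, $i$ now also makes no voluntary inspections.
Lemma~\ref{lem:passive} is unaffected.

We modify $b_i^x$.
Give $S$ the index $\sigma_{iS}$ before inspection and the index $\kappa_{iS}$ afterward.
Agent $i$ bids zero, and acts whenever the price is positive and equals $x$ times the index of an available group.
If that group is uninspected, she inspects it.
If it is inspected, she bids the price on it.
She treats one group at a time, and bids at once if an inspection leaves the index unchanged.

For all but finitely many $x$, the passive run clears nothing at a positive price of the form $x\sigma_{iS}$ or $x\kappa_{iS}$.
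Each positive bid she makes then wins immediately.
So the equality case of Lemma~\ref{lem:kww} applies.
Her expected utility equals the expectation of $\bar u_i$, her value $\kappa$ for her match minus her net payment.

She claims a group $T$ only at price $x\kappa_{iT}$.
If $x\kappa_{iS}>Q_S(b)$, she claims some group at a price of at least $x\kappa_{iS}$.
Hence \eqref{eq:claim} and Lemma~\ref{lem:smooth} hold with $\bar u_i$ and $\kappa$ in place of $u_i$ and $v$.
The proof of Theorem~\ref{thm:lower} now gives
\[
\Welf(b)\ge\lambda\,\E\max_M\sum_{S\in M}\sum_{i\in S}\kappa_{iS},
\]
where $M$ ranges over families of disjoint groups.
By Lemma~\ref{lem:kww}, the right side is at least $\lambda\Welf(\Opt)$.
\end{proof}

\paragraph{Why availability must be visible.}
The inspection proof of \citet{bw} implicitly uses the same hypothesis, since it takes an agent who finds a high value to be able to match immediately.
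The hypothesis cannot be dropped.

\begin{proposition}\label{prop:blind}
For every $\alpha$, the silent MM with inspection costs has Bayes-Nash PoA zero, even on graphs.
\end{proposition}
\begin{proof}
Let $k=2$ and $N\ge2$.
A \emph{searcher}, named first, is adjacent to $N$ \emph{hosts}.
Each host is also adjacent to two \emph{rivals} of its own.
The searcher's value for each host is $N$ with probability $1/N$ and zero otherwise, and inspecting it costs $r=1-N^{-2}$.
With probability $\delta=2N^{-2}$ the market is \emph{busy}, and every rival has known value $w=4/N$ for her host.
Otherwise the market is \emph{calm}.
All remaining values are zero.

In a busy market each rival bids $w/a$ when the price reaches $w/a$.
All other bids are zero, and nobody inspects voluntarily.
A rival cannot gain, because the other rival takes the host at $w/a$.
A host can get at most the rebate that it already receives.
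The searcher is matched at price zero in a calm market, so her expected utility is $(1-\delta)N^{-2}$.

Let the searcher deviate, and use the same values and random choices in both markets.
Let $J$ be her number of voluntary inspections in the calm market.
Let $\pi$ be the probability that she is matched there at a price of at least $w/a$.
Each inspection uncovers an expected value of $1$, so her calm utility is at most $N^{-2}(\E J+1)-w\pi$.
She receives no feedback, so in the busy market she makes at least the same $J$ inspections, and she is matched with probability at most $\pi$.
Her busy utility is thus at most $N\pi-r\E J$.
Since $\delta r\ge N^{-2}$ and $(1-\delta)w\ge\delta N$, her overall utility is at most $(1-\delta)N^{-2}$.

This equilibrium has welfare at most $N^{-2}+\delta Nw=9N^{-2}$.
A planner can have the searcher inspect hosts until she finds a high value.
This takes at least $N/2$ inspections in expectation, each with expected net gain $N^{-2}$.
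So the ratio is at most $18/N$.
\end{proof}

\section{Two-Sided Markets}\label{sec:bip}
The examples of Section~\ref{sec:tight} contain triangles when $k=2$.
We now consider the silent MM on bipartite graphs with known values, writing $v_{ij}$ for $i$'s value for the edge $\{i,j\}$.
Let $\rho=\alpha/2$ be each agent's share of the price, so that $a=1-\rho$, and put $m=\frac12-\rho$.
For $0<\rho<\frac12$, let $\theta_0=\max\{0,1-4\rho\}$ and define
\[
\Lambda(\theta)=\frac{m}{a(1+\theta)}\left[1-\big(\rho+a\theta^{1/\rho}\big)\exp\Big(-\frac{a(\theta-1+4\rho)}{2\rho m}\Big)\right].
\]

\begin{theorem}\label{thm:bip}
On bipartite graphs, the silent MM has Bayes-Nash PoA exactly $\sup_{\theta_0<\theta\le1}\Lambda(\theta)$ if $0<\rho<\frac12$, and exactly $(1-e^{-4})/4$ if $\rho=0$.
In particular, the PoA of the $1/4$-rebate MM is
\[
\max_{0\le\theta\le1}\frac{4-(1+3\theta^4)e^{-6\theta}}{12(1+\theta)}=0.2614\ldots
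\]
\end{theorem}

The choice $\theta=1$ recovers $\lambda$.
Numerically, the best rebate is near $\rho=0.28$, where the PoA is about $0.263$.

\subsection{The guarantee}
\paragraph{Intuition.}
On a bipartite graph, an agent who withdraws her bids cannot make her neighbors leave earlier.
She may still be taken by somebody else, but then she collects a rebate.

Let $P_i^0$ be the price at which $i$ is matched in her passive run, or zero if she never is.
By Lemma~\ref{lem:passive}, $P_i^0\le P_i(b)$.

\begin{lemma}\label{lem:mono}
In the passive run of $i$, each edge $\{i,j\}$ is available at all prices above $\max\{P_i^0,P_j(b)\}$.
\end{lemma}
\begin{proof}
Say $i$ is on the left.
We show that two statements hold at prices above $P_i^0$.
Every right agent matched in the passive run is matched under $b$.
Every left agent other than $i$ who is matched under $b$ is matched in the passive run.

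Consider the clearings of both runs, in order of time and then priority.
An edge at $i$ can clear only under $b$, and this preserves both statements.
Any other edge carries the same bids in both runs, because the MM is silent.
If it clears in the passive run, then its left end was free under $b$.
So under $b$, either it clears too or its right end is already matched.
If it clears under $b$, then its right end was free in the passive run.
So in that run, either it clears too or its left end is already matched.
\end{proof}

\paragraph{The deviation and smoothness lemma.}
Let $\rho>0$, fix $\theta\in(\theta_0,1]$, and abbreviate $\Lambda=\Lambda(\theta)$.
Put
\[
\mu_2=\frac m{1+\theta},\qquad\mu_1=\theta\mu_2,\qquad x_0=1-\theta^{1/\rho},\qquad x_1=\frac\Lambda{\mu_2}.
\]
Then $\mu_1+\mu_2=m$ and $x_0<x_1<1/a$.
We use $b_i^x$ again, now drawing $x$ with density
\[
\varphi(x)=\begin{cases}\mu_1(1-x)^{-1-\rho}&0<x\le x_0,\\ \mu_2/(1-ax)&x_0<x<x_1.\end{cases}
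\]
The two pieces have masses $(\mu_2-\mu_1)/\rho$ and $(\theta-1+4\rho)/(2\rho(1+\theta))$, which sum to one.
Let $\Phi$ be the distribution function, and let $R(y)=\int_y^\infty(1-ax)\varphi(x)\,dx$.
Then
\begin{align}
R(y)&=\Lambda-\mu_2y&&(x_0\le y\le x_1),\label{eq:R2}\\
R(y)+\rho y\Phi(y)&=\Lambda-\mu_1y&&(0\le y\le x_0).\label{eq:R1}
\end{align}
The first identity is immediate.
The second holds at $x_0$, because $\rho\Phi(x_0)=\mu_2-\mu_1$.
Its left side has derivative $\rho\Phi(y)-(1-y)\varphi(y)=-\mu_1$, so it holds throughout.
It follows that for all $y\ge0$,
\begin{equation}\label{eq:R}
R(y)\ge\Lambda-\mu_2y\qquad\text{and}\qquad R(y)+\rho y\,\Phi(\min\{y,x_0\})\ge\Lambda-\mu_1y.
\end{equation}

\begin{lemma}\label{lem:bipsmooth}
For every edge $\{i,j\}$, we have $\E_xu_i(b_{-i},b_i^x)\ge\Lambda v_{ij}-\mu_1P_i(b)-\mu_2P_j(b)$.
\end{lemma}
\begin{proof}
The deviation has nonnegative utility, so assume $v_{ij}>0$.
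Put $y=\max\{P_i^0,P_j(b)\}/v_{ij}$, and let $x$ be generic.
If $x>y$, then Lemma~\ref{lem:mono} and the argument for \eqref{eq:claim} give utility at least $(1-ax)v_{ij}$.

If $x\le1$, the utility is at least $\rho P_i^0$.
To see this, note that $i$ either has the outcome of her passive run or claims an edge at a price $p>P_i^0$.
A claim yields $(1-ax)p/x\ge\rho p$.

If $yv_{ij}=P_j(b)$, apply the first inequality in \eqref{eq:R}.
Otherwise $yv_{ij}=P_i^0\le P_i(b)$.
Then count the utility $\rho P_i^0$ on the event $x\le\min\{y,x_0\}$ as well, and apply the second.
\end{proof}

Sum Lemma~\ref{lem:bipsmooth} over both ends of each edge of $M^*$.
In equilibrium this gives $\E\sum_iu_i(b)\ge\Lambda\Welf(\Opt)-m\E\sum_iP_i(b)$.
By \eqref{eq:rev}, $\Welf(b)\ge\Lambda\Welf(\Opt)$.
With Theorem~\ref{thm:lower} for $\rho=0$, this proves the guarantee in Theorem~\ref{thm:bip}.

\subsection{Tight equilibria}
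We describe the market faced by an agent of value $1$ through a random price $Y\in[0,1/a]$ and a cutoff $x_0\in(0,1)$.
If $Y=0$, nothing stands in her way.
If $0<Y\le x_0$, she is taken at price $Y$.
If $Y>x_0$, her partner is taken at price $Y$.
Put
\[
h=\Pr[Y=0],\qquad\gamma=\E[Y;\,Y\le x_0],\qquad\zeta=\E[Y;\,Y>x_0].
\]
Her utility from trying to claim her partner at price $x$ is at most
\[
D(x)=(1-ax)^+\Pr[Y\le x]+\rho\,\E[Y;\,x<Y\le x_0].
\]
The next lemma places almost every agent in this position at once.

\begin{lemma}\label{lem:bipexample}
Let $0\le\rho<\frac12$.
If $\gamma<\zeta$ and $D(x)\le D(0)$ for all $x\ge0$, then the PoA on bipartite graphs is at most $h+\rho\gamma+m\zeta$.
\end{lemma}
\begin{proof}
(Rounding.)
We have
\begin{equation}\label{eq:gain}
D(x)-D(0)=\E\big[(1-ax)^+-\rho Y\mathbf 1\{Y\le x_0\};\ 0<Y\le x\big]-h\min\{ax,1\}.
\end{equation}
Round each $Y\in(0,x_0]$ up to a multiple of $\epsilon=x_0/L$.
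This does not increase \eqref{eq:gain}.
For $x\ge x_0$ it only lowers terms, and for $x<x_0$ it lowers or removes terms that are nonnegative.
It raises $\gamma$ by at most $\epsilon$.
Since $L$ can be arbitrarily large, we may assume that $Y$ is already rounded.
Let $G$ and $Z$ be the restrictions of its law to $(0,x_0]$ and $(x_0,1/a]$.

(States.)
There are $4L$ teams with consecutive names, each consisting of a left agent and a right agent, called \emph{partners}.
Each side also has a first and a second \emph{guard}, named after all team members.
Every team member is adjacent to all agents on the other side.

Fix a large $K$, and call $v$ \emph{typical} if $1/\epsilon\le v\le aK$.
Put $h(v)=h$ for typical $v$, and $h(v)=1/(a\epsilon)$ otherwise.
Nature draws a state in proportion to the following finite measure.
\begin{itemize}
\item \emph{Calm states} $v\in[a,K/\epsilon]$ have measure $h(v)\,dv/v^2$. Every team member has value $v$ for her partner. We put $P=0$.
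\item \emph{Blocked states} $(P,g,z)$ have the product of three measures: $2\,dP/P^2$ on $[1,K]$; the measure $g\,G(dg)$ together with mass $\zeta-\gamma$ on a symbol $g=\bot$; and $z\,Z(dz)/\zeta$.
Each team has one \emph{victim} and one \emph{bystander}, with $2L$ victims on each side.
The victims are paired across the two sides into \emph{mates}.
A bystander has value $P/z$ for her partner.
A victim has value $P/g$ for her partner, or zero if $g=\bot$.
\end{itemize}

(Targets.)
A team member with value $v>0$ for her partner has $L$ distinct \emph{targets}.
They are team members on the other side, other than her partner.
Her $d$th target has level $d\epsilon v$, and her value for it is half that level.
We require three things.
In blocked states all targets are victims.
If $g\ne\bot$, a victim's target of level $P$ is her mate.
No two agents other than mates target each other.

These requirements can be met.
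In calm states, let the members of team $s$ target teams $s+1,\dots,s+L$ modulo $4L$.
In blocked states, number the pairs of mates modulo $2L$.
Let a victim in pair $s$ take her other targets from pairs $s+1,\dots,s+L-1$, and let bystanders target any $L$ permitted victims.

Finally, permute the teams uniformly at random.
An agent's list of targets is then uniform, whatever the state and her role.
So her type reveals nothing about these beyond her value $v$ for her partner.

(Remaining values and bids.)
An agent bids half of a target's level on that target, only at the moment when the price equals that level.
In a blocked state, the first guards are \emph{active} if $g\ne\bot$, and the second guards are active if $g=\bot$.
An active guard has value $mP$ for each adjacent victim.
At price $P$ only, it bids $P$ on each of them if it is a first guard, and $P/2$ if it is a second guard.
If $g=\bot$, each victim has value $mP$ for her mate.
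At price $P$ only, she bids $P/2$ on her mate and on the adjacent second guard.
All other values and bids are zero.
Since $m>0$, each agent's bids are determined by her type.

(The outcome.)
In a calm state, the teams clear at price zero.
In a blocked state, the mates clear at price $P$, because their edge precedes their edges to guards.
Nothing of value is left afterward.
A victim gets utility $\rho P$ if $g\ne\bot$, and every other agent in a blocked state gets zero.

(Deviations.)
Suppose a deviator is matched at price $p$ to an agent who bids $p/2$.
Her utility is at most her value minus $mp$.
So an aided match gives at most zero, with one exception: a victim with $g\ne\bot$ can get up to $\rho P$ at price $P$, from her mate or the first guard.
An unaided match at price $p$ costs at least $ap$.

In a blocked state, consider a deviator who is unmatched after price $P$.
She cannot be a victim with $g\ne\bot$, since the first guard would have taken her.
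If she is a victim with $g=\bot$, the second guard has taken her mate.
If she is a bystander or a guard, all victims have been matched.
In each case nothing she values remains, so her utility is at most zero.
Since $mP\le aP$, it follows that guards and victims with $g=\bot$ cannot gain.

Now take a team member with value $v>0$ for her partner, and fix her plan of bids.
None of her values exceeds $v$.
Let $xv$ be the first price at which her plan bids at least the price on some edge.
If $P\le xv$, her utility is at most $v(1-ax)^+$.
Here we use that a victim has $P\le v$, so that $\rho P\le v-aP$.
If $P>xv$, her utility is at most $\rho P$ as a victim and at most zero as a bystander.

In a blocked state she has each role with probability $1/2$.
Substitute $P=gv$ or $P=zv$ in the measure on states.
After removing the common factor $dv/v^2$, the calm state has weight $h(v)$.
Being a victim at price $gv$ has weight $G(dg)$, and being a bystander at price $zv$ has weight $Z(dz)$, both restricted to prices in $[1,K]$.

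For typical $v$ this restriction is vacuous, so her gain is at most $v(D(x)-D(0))\le0$.
For other $v$, her gain is bounded by a positive multiple of \eqref{eq:gain}, with $h(v)$ in place of $h$ and some values of $Y$ omitted.
The first term there is zero for $x<\epsilon$ and is always at most one.
The amount subtracted is at least $h(v)a\epsilon=1$ for $x\ge\epsilon$.
So the profile is an equilibrium.

(Welfare.)
We integrate against the unnormalized measure, per team member, as $K\to\infty$.
Calm states contribute $h\ln K+O(1)$.
There is one pair of mates for every four team members, and it is worth $P$ if $g\ne\bot$ and $2mP$ otherwise.
So blocked states contribute
\[
\big(\gamma/2+m(\zeta-\gamma)\big)\ln K=(\rho\gamma+m\zeta)\ln K.
\]
Matching all partners yields at least $\int_{1/\epsilon}^{aK}dv/v=\ln K-O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bip}]
It remains to choose $Y$.
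Let $\rho>0$ and $\theta\in(\theta_0,1]$, and put $U=1-ax_1$.
Give $Y$ the distribution function
\[
H(x)=\frac U{1-ax}\quad(x_0\le x\le x_1),\qquad H(x)=H(x_0)\Big(\frac{1-x_0}{1-x}\Big)^a\quad(0\le x\le x_0).
\]
On $(0,x_0)$ we have $D'=(1-x)H'-aH=0$.
Hence $D=U$ on $[0,x_1]$, and $D\le U$ beyond $x_1$.
In particular $U=D(0)=h+\rho\gamma$.
Averaging $D$ against $\varphi$ and using \eqref{eq:R2} and \eqref{eq:R1} gives
\[
U=\E\big[R(Y)+\rho Y\Phi(Y)\mathbf 1\{Y\le x_0\}\big]=\Lambda-\mu_1\gamma-\mu_2\zeta.
\]
So whenever $\theta<1$ and $\gamma<\zeta$, Lemma~\ref{lem:bipexample} bounds the PoA by $U+m\zeta=\Lambda+\mu_1(\zeta-\gamma)$.

Both $\gamma$ and $\zeta$ are continuous in $\theta$, and $\gamma=0<\zeta$ at $\theta=1$.
Let $(\theta^*,1]$ be the largest such subinterval of $(\theta_0,1]$ on which $\gamma<\zeta$, and let $\theta$ decrease to $\theta^*$.
If $\theta^*>\theta_0$, then $\zeta-\gamma\to0$.
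If $\theta^*=\theta_0=0$, then $\mu_1\to0$.
If $\theta^*=\theta_0>0$, then $H(x_0)\to1$, so $\zeta\to0$.
In every case $\mu_1(\zeta-\gamma)\to0$, and the PoA is at most $\sup\Lambda$.

For $\rho=0$, take $H(x)=e^{-4}/(1-x)$ on $[0,1-e^{-4}]$.
Then $D\le D(0)=e^{-4}$ and $\E Y=1-5e^{-4}$.
Choose $x_0$ so that $\zeta$ is just above $\E Y/2$.
The bound $h+\zeta/2$ then approaches $(1-e^{-4})/4$.
\end{proof}

\section{General Bids}\label{sec:general}
Finally, let values and bids be possibly negative, on a bipartite graph.
A profile is \emph{ex ante stable} if no two adjacent agents can raise the sum of their expected utilities by deviating together.
\citet{bw} show that with fixed types, such a profile of the $1/4$-rebate MM obtains a quarter of the optimal welfare.
With correlated types, no constant is possible.

\begin{proposition}\label{prop:general}
For every $\alpha$ and $n\ge1$, the silent MM has an ex ante stable Bayes-Nash equilibrium on a star whose welfare is at most $3/(n+1)$ of the optimum.
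\end{proposition}
\begin{proof}
The leaves are $A,B,C_1,\dots,C_n$, named in that order.
The center has value $1/n$ for $A$, value $2$ for $B$, and value $1$ for each $C_j$.
A state is uniform on $\{0,\dots,n\}$.
Each leaf has value $0$ if it is \emph{willing} and $-2$ otherwise.
Leaf $A$ is willing in all states but $0$, leaf $B$ only in state $0$, and leaf $C_j$ in states $0$ and $j$.
The optimum is at least $1$ in every state.

The center always bids $0$ on $A$ and $B$, and $-2$ on each $C_j$.
The leaves bid $-2$, except that $A$ and $B$, when willing, bid $0$ at price zero.
Summed over the states, the center's utility and the welfare both equal $2+n\cdot\frac1n=3$.
The leaves get zero, and none can get more by deviating alone.

A match with a leaf who bids $-2$ gives the center at most zero.
So the center, alone or together with $A$ or $B$, gets at most $2$ in state $0$ and at most $1/n$ in each other state.

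Now let the center and $C_j$ deviate, and fix their random choices.
Their joint utility is at most $2$ in state $0$, at most $1$ in state $j$, and at most $1/n$ elsewhere.
To exceed a total of $3$, they must match each other in state $j$.
Suppose they do so at a positive price.
All bids at positive prices are the same in states $0$ and $j$, so they also match in state $0$, and their total is at most $1+1+(n-1)/n$.
Suppose instead they do so at price zero.
Since $A$ has priority, the center's final bid on $A$ must be negative.
They then get at most zero outside states $0$ and $j$, and their total is at most $3$.
\end{proof}

\section{Conclusion and Future Work}
With nonnegative values, the worst-case welfare of the MM is now known exactly on graphs and hypergraphs.
The role of the rebate depends on the graph.
In general it only hurts, because it lets a group reach a given price with less value behind it.
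In a silent two-sided market, it also compensates an agent who is matched against her wishes, and a moderate rebate is better than none.

\paragraph{Future work.}
Our tight Bayesian examples use correlated types.
For independent types, Theorem~\ref{thm:exact} places the PoA between $(1-e^{-c})/c$ and $1/c$, which differ by less than $0.0005$ for the $1/4$-rebate MM.
We do not know the exact value, and independence does change the answer for first-price auctions \citep{jinlu}.

The examples also use lexicographic tie-breaking and bids that never win in equilibrium.
Other tie-breaking rules or equilibrium refinements might allow better bounds.
Finally, Proposition~\ref{prop:general} concerns one mechanism and one notion of stability.
The broader problem of \citet{bw}, to find some mechanism and stability notion with a constant guarantee for general values, remains open.

\end{document}
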